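# A proof of the list-avoiding orientation conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbari, Dalirrooyfard, Ehsani, Ozeki and Sherkati conjectured that if each vertex $v$ of a graph forbids at most $(d(v)-1)/2$ out-degrees, then some orientation avoids all forbidden values. We prove this conjecture for all loopless multigraphs. For simple graphs we prove a stronger statement, in which the values $0$ and $d(v)$ count only one half, and which is sharp for every graph. The proofs are elementary and give a polynomial-time algorithm. They work by rounding an extremal half-integral orientation.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges unless called simple. We write $d_v$ for the degree of $v$ in $G$, and $[a,b]$ for the set of integers from $a$ to $b$. Each vertex $v$ has a list $F_v\subseteq[0,d_v]$ of *forbidden* values, and $A_v=[0,d_v]\setminus F_v$ is its set of *allowed* values. An orientation is *$F$-avoiding* if every vertex $v$ has out-degree in $A_v$.

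**Conjecture** (Akbari, Dalirrooyfard, Ehsani, Ozeki and Sherkati [1]). If $|F_v|\le (d_v-1)/2$ for every $v$, then $G$ has an $F$-avoiding orientation.

### Previous results

The following conditions were known to be sufficient.

- $|F_v|\le d_v/4$, by Akbari et al. [1].
- $|F_v|<\lfloor d_v/3\rfloor$, by Bradshaw, Chen, Ma, Mohar and Wu [3]. They also obtained $(\sqrt2-1-o(1))d_v$ when the maximum degree is subexponential in the minimum degree.
- $|F_v|\le d_v/3$, by Wu, Yang and Zhu, as reported in [4].
- $|F_v|\le d_v/2-1$, by Deng and Zhu [4].

The last result is the best general bound. It uses Alon–Tarsi orientations and the Combinatorial Nullstellensatz. It matches the conjecture at vertices of even degree, and allows one value fewer than conjectured at vertices of odd degree.

The conjecture was also known for bipartite graphs and complete graphs [1, 3], and for lists without two consecutive values [9]. Henderschedt and McDonald [6] proved it for 2-degenerate graphs, and for 5- and 6-regular graphs with one common list.

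### New results

**Theorem 1.** Let $G$ be a loopless multigraph. If $|F_v|\le(d_v-1)/2$ for every $v$, then $G$ has an $F$-avoiding orientation.

**Theorem 2.** Let $G$ be a simple graph. If
$$
|F_v\cap[1,d_v-1]|+\tfrac12\,|F_v\cap\{0,d_v\}|<\tfrac12 d_v \tag{1}
$$
for every $v$, then $G$ has an $F$-avoiding orientation.

In both theorems the orientation can be found in polynomial time (Section 5).

Theorem 1 is sharp, as shown by an odd cycle with all $F_v=\{1\}$. Theorem 2 is sharp for every graph without isolated vertices. Indeed, let each $A_v$ consist of all even or all odd values in $[0,d_v]$, where the chosen parities do not sum to $|E(G)|$ modulo $2$. Then the two sides of (1) are equal at every vertex, and no $F$-avoiding orientation exists.

Theorem 2 does not extend to multigraphs. Join a centre to three other vertices by three parallel edges each, and forbid $[3,6]$ at the centre and $\{0,3\}$ elsewhere.

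### Method

We use the method of Wolf's paper on component factors [10], which builds on Kano, Lu and Yu [7]. Wolf chooses an extremal fractional factor with values in $\frac1m\mathbb Z$ and distinguishes the vertices whose load exceeds a target. He then uses alternating changes of $\pm\frac1m$ along paths to force an integral structure.

An orientation is a factor of the vertex–edge incidence graph, and we apply this method there with $m=2$. The new ingredient is a non-convex potential, built from the lists, which lets each vertex choose its own target. The use of such a potential was suggested by Lovász's partition argument [8] and by Bang's solution of the plank problem [2].

A minimiser of the potential yields a directed cut (Section 3). On each side of the cut we round it, until the remaining lists are sparse enough for a greedy argument (Section 4).

Apart from Hall's theorem, we use only the elementary inequality
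$$
|P+Q|\ge |P|+|Q|-1 \tag{2}
$$
for nonempty finite sets of integers $P,Q$.

## 2. A greedy lemma and a reduction

For a graph on two vertices, the next lemma is Schnirelmann's observation that two sets containing $0$, each of density at least $\frac12$, have every nonnegative integer in their sumset. The proof shifts lists, as in Frank, Lau and Szabó [5].

**Lemma 3.** If $|F_v\cap[0,y]|\le y/2$ for every vertex $v$ and every $y\in[0,d_v]$, then $G$ has an $F$-avoiding orientation.

*Proof.* Call a set $F$ of nonnegative integers *thin* if $|F\cap[0,y]|\le y/2$ for all integers $y\ge0$. The given lists are thin. We prove the lemma for arbitrary thin lists, together with a rooted version. In that version one vertex $r$ must satisfy $d^+(r)+1\notin F_r$ in place of $d^+(r)\notin F_r$. We use induction on $|V(G)|+|E(G)|$.

Suppose there is no root. If there are no edges we are done, since a thin set does not contain $0$. Otherwise orient any edge, delete it, and apply induction with its tail as the root.

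Now let $r$ be the root and $d$ its degree. If $d+1\notin F_r$, orient all edges at $r$ away from $r$, and apply the unrooted statement to $G-r$.

Otherwise put $b(y)=y-2|F_r\cap[0,y]|$. This function is nonnegative, starts at $b(0)=0$, and has steps $\pm1$. Also $b(d)=b(d+1)+1\ge1$. Let $j-1$ be its last zero in $[0,d]$. Then $1\le j\le d$, $b(j)=1$, $j\notin F_r$, and $b\ge1$ on $[j,d]$. The set
$$F'_r=\{i\in[0,d-j]: i+j\in F_r\}$$
is thin, because $i-2|F'_r\cap[0,i]|=b(i+j)-b(j)\ge0$ for $i\in[0,d-j]$.

Orient $j-1$ edges away from $r$ and one further edge $ur$ towards $r$. Delete these $j$ edges, give $r$ the list $F'_r$, and apply induction with root $u$. If $r$ has out-degree $i\notin F'_r$ in the smaller graph, then in $G$ we have $d^+(r)+1=i+j\notin F_r$. All other vertices are satisfied as well. ∎

Sections 3 and 4 prove the following statement.

**Proposition 4.** Suppose that (1) holds at every vertex and that either

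- **(a)** $G$ is simple, or
- **(b)** $0,d_v\in A_v$ for every $v$.

Then $G$ has an $F$-avoiding orientation.

Case (a) is Theorem 2. Case (b) gives Theorem 1 as follows.

*Proof of Theorem 1.* We use induction on the number of edges, under the hypothesis that each $v$ has $F_v=\varnothing$ or $2|F_v|<d_v$. Discard isolated vertices. By Proposition 4(b), we may assume that some list $F_u$ contains $0$ or $d_u$.

Suppose $u$ has distinct neighbours $w,w'$. Replace an edge $uw$ and an edge $uw'$ by a new edge $ww'$, and give $u$ the list
$$F'_u=\{i\in[0,d_u-2]:i+1\in F_u\}.$$
Then $2|F'_u|\le2|F_u|-2<d_u-2$, so induction applies. Replacing the new arc by the corresponding directed path through $u$ gives the required orientation.

Suppose instead that $u$ has only one neighbour $v$. Put $B=\{d_u-a:a\in A_u\}$, so that $|B|\ge d_u/2+1$. Delete $u$, and give $v$ the list
$$F'_v=\{y\in[0,d_v-d_u]:y+B\subseteq F_v\}.$$
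If this list is nonempty, then (2) gives $2|F'_v|\le2|F_v|-d_u<d_v-d_u$. So induction applies, and gives $v$ an out-degree $y\notin F'_v$. Choose $b\in B$ with $y+b\notin F_v$. Orient $b$ of the deleted edges from $v$ to $u$, and the rest from $u$ to $v$. ∎

## 3. An extremal half-integral orientation

Assume the hypotheses of Proposition 4, and fix one of the cases (a), (b) that holds. By (1), every $d_v$ is at least $1$.

### 3.1 The potential

For $j\in[0,d_v]$, put $s_v(j)=1$ if $j\in A_v$ and $s_v(j)=-1$ if $j\in F_v$. Define
$$T_v(j)=-\frac12+\sum_{i=1}^{j}\frac{s_v(i-1)+s_v(i)}2 .$$
Then $T_v(d_v)=-\frac12+d_v-2|F_v\cap[1,d_v-1]|-|F_v\cap\{0,d_v\}|$, which is positive by (1). We will use only these properties of $T_v$:
$$
T_v(j)\in\mathbb Z+\tfrac12,\qquad
T_v(j)-T_v(j-1)=\frac{s_v(j-1)+s_v(j)}2,\qquad
T_v(0)<0<T_v(d_v). \tag{3}
$$

Let $\chi_v(j)\in\{1,-1\}$ be the sign of $T_v(j)$. Define $\psi_v$ on $\{0,\frac12,1,\dots,d_v\}$, up to an irrelevant additive constant, by
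$$
\psi_v(j)-\psi_v(j-\tfrac12)=\tfrac12\chi_v(j),\qquad
\psi_v(j+\tfrac12)-\psi_v(j)=\tfrac12\chi_v(j). \tag{4}
$$
Here $j$ is an integer, and each equation is imposed whenever its arguments lie in the domain.

In case (a), let $\varphi_v=\psi_v$. In case (b), obtain $\varphi_v$ from $\psi_v$ by subtracting $1$ at the two points $0$ and $d_v$. Since $\chi_v(0)=-1$ and $\chi_v(d_v)=1$, in both cases consecutive values of $\varphi_v$ differ by exactly $\frac12$.

The local minima of $\varphi_v$ are of two kinds.

- *End minima.* The points $0$ and $d_v$ are local minima in case (b), where they are allowed values. They are not local minima in case (a).
- *Inner minima.* Every other local minimum has the form $h+\frac12$, with $h$ an integer and $T_v(h)<0<T_v(h+1)$. By (3), it satisfies
$$
T_v(h)=-\tfrac12\quad\text{and}\quad h,\,h+1\in A_v. \tag{5}
$$
In case (b) we also have $1\le h\le d_v-2$.

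### 3.2 A directed cut

A *half-orientation* $x$ gives the ends of each edge $e=uv$ shares $x(e,u),x(e,v)\in\{0,\frac12,1\}$ with sum $1$. The *load* of a vertex is the sum of its shares. An oriented edge gives share $1$ to its tail, so in an orientation the loads are the out-degrees.

Fix a half-orientation $x$ of $G$, with loads $k_v$, that minimises
$$\Phi(x)=\sum_v\varphi_v(k_v).$$
Walking downhill from $k_v$, we reach a local minimum $a_v$ of $\varphi_v$ with
$$
\varphi_v(k_v)=\varphi_v(a_v)+|k_v-a_v|. \tag{6}
$$
Fix such a target $a_v$ for every $v$.

**Lemma 5.** There is a partition $V(G)=X\cup Y$, where a part may be empty, such that:

1. every edge between $X$ and $Y$ gives share $1$ to its end in $Y$;
2. every $v\in X$ has $k_v\ge a_v$ and $a_v\ne d_v$;
3. every $v\in Y$ has $k_v\le a_v$ and $a_v\ne0$.

*Proof.* Form an auxiliary digraph with an arc $u\to w$ whenever some edge $e=uw$ has $x(e,u)>0$. Call $r$ a *seed* if $k_r>a_r$ or $a_r=0$. Let $X$ be the set of vertices reachable from seeds, including the seeds themselves, and let $Y$ be its complement. Statements 1 and 3 are immediate.

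Suppose $w\in X$ has $k_w<a_w$. Then $w$ is not a seed, so there is a nontrivial directed path from a seed $r$ to $w$. Thus $k_r>0$, and so $k_r>a_r$ for either kind of seed. On each edge of the path, move a share of $\frac12$ from the earlier end to the later end. Only the loads of $r$ and $w$ change, and both move towards their targets. By (6), $\Phi$ decreases by $1$, a contradiction.

Finally, suppose $v\in X$ has $a_v=d_v$. Then $k_v=d_v$, so $v$ is not a seed and no auxiliary arc enters $v$. This contradicts $v\in X$. ∎

Orient all edges of the cut from $Y$ to $X$. We shall prove:

> $(*)$ $G[X]$ has an orientation in which every $v\in X$ has out-degree in $A_v$.

This suffices, by symmetry. Replace $x$ by $1-x$, $F_v$ by $d_v-F_v$, and $a_v$ by $d_v-a_v$. Replace $T_v(j)$ by $-T_v(d_v-j)$, and compose $\psi_v$ and $\varphi_v$ with $t\mapsto d_v-t$. These replacements preserve the case (a) or (b), properties (3)–(6), and the minimality of $x$. They exchange the roles of $X$ and $Y$ in the conclusions of Lemma 5. The proof of $(*)$ uses nothing else.

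Hence $G[Y]$ has an orientation in which each $v$ has in-degree in $d_v-A_v$. Together with $(*)$ and the directed cut, this gives an $F$-avoiding orientation of $G$.

### 3.3 Consequences of minimality

For $v\in X$ put $h_v=\lfloor a_v\rfloor$. Split $X$ into
$$X_0=\{v\in X:a_v=0\},\qquad X_1=\{v\in X:a_v=h_v+\tfrac12\}.$$
In both parts, $h_v\in A_v$ and $T_v(h_v)<0$. Let $z_v$ be the least integer $z\in[h_v+1,d_v]$ with $T_v(z)<0$, and put $z_v=\infty$ if there is none. Define
$$\varepsilon_v(t)=\varphi_v(t)-\varphi_v(a_v)-(t-a_v).$$

**Lemma 6.** The following hold, where $v\in X$.

1. Every half-orientation of $G[X]$, with loads $\ell_w$, satisfies $\sum_{w\in X}\varepsilon_w(\ell_w)\ge0$.
2. If $t\ge a_v$, then $\varepsilon_v(t)\le0$. If $t\ge z_v$, then $\varepsilon_v(t)\le-1$.
3. If $v\in X_1$, then $\varepsilon_v(h_v)=1$.
4. If $m\in[0,d_v-h_v]$ and $h_v+m<z_v$, then $|F_v\cap[h_v,h_v+m]|\le m/2$.

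*Proof.* For statement 1, extend the half-orientation to $G$ using $x$. By Lemma 5, the loads on $X$ remain $\ell_w$, and $\sum_X\ell_w=|E(G[X])|=\sum_Xk_w$. By (6), $\varepsilon_w(k_w)=0$ for $w\in X$. So the sum in question equals the change in $\Phi$, which is nonnegative.

For statement 2, note that $\varepsilon_v$ is non-increasing and vanishes at $a_v$. If $z_v$ is finite, then $0<z_v<d_v$ and $z_v-\frac12\ge a_v$. From $z_v-\frac12$ to $z_v$ the function $\varphi_v$ drops by $\frac12$, so $\varepsilon_v$ drops by $1$.

Statement 3 follows from $\varphi_v(h_v)=\varphi_v(a_v)+\frac12$.

Statement 4 is clear for $m=0$. For $m\ge1$ we have $T_v(h_v+m)>0>T_v(h_v)$ and $s_v(h_v)=1$. Hence
$$
\sum_{j=h_v}^{h_v+m}s_v(j)=T_v(h_v+m)-T_v(h_v)+\frac{s_v(h_v)+s_v(h_v+m)}2\ge1 .
$$
The left side equals $m+1-2|F_v\cap[h_v,h_v+m]|$. ∎

## 4. Rounding: proof of $(*)$

A *partial orientation* orients some edges, called *arcs*, and leaves the others unoriented.

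### Step 1. Vertices that can be finished at once

Consider partial orientations of $G[X]$ in which each vertex of $X_0$ has out-degree $0$ and each $v\in X_1$ has out-degree $h_v$ or $h_v+1$. For every $S\subseteq X$, the number of edges of $G[X]$ meeting $S$ is at least $\sum_Sk_v\ge\sum_Sh_v$. By Hall's theorem, there is therefore such a partial orientation, with all out-degrees equal to $h_v$.

Among all partial orientations of this kind, choose one with as many arcs as possible. Call $v\in X_1$ *short* if its out-degree is $h_v$. Let $Z$ be the set of vertices from which a directed path, possibly trivial, leads to a short vertex. Then $Z\subseteq X_1$, and no arc enters $Z$ from outside.

No unoriented edge has an end $w\in Z$. Otherwise we could orient it away from $w$ and reverse a path from $w$ to a short vertex, gaining an arc.

Fix the orientation of all edges of $G[X]$ meeting $Z$. By (5), all vertices of $Z$ have allowed out-degrees. Put $U=X\setminus Z$. All edges between $Z$ and $U$ point into $U$, so it remains to orient $G[U]$ with allowed out-degrees.

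Every half-orientation of $G[U]$, with loads $\ell_w$, satisfies
$$
\sum_{w\in U}\varepsilon_w(\ell_w)\ge0. \tag{7}
$$
To see this, extend it to $G[X]$ by using $x$ on $G[Z]$ and directing the other edges from $Z$ to $U$. Each $w\in Z$ then has load at least $k_w\ge a_w$. So (7) follows from parts 1 and 2 of Lemma 6.

### Step 2. The graph of unoriented edges

Each $v\in U\cap X_1$ has $h_v+1$ outgoing arcs, all inside $G[U]$. Make one of them unoriented, for each such $v$. We obtain a partial orientation of $G[U]$ such that:

- every $v\in U$ has out-degree exactly $h_v$;
- every $v\in U\cap X_1$ meets an unoriented edge.

Among all partial orientations of $G[U]$ with these two properties, choose one that maximises the number of vertex pairs joined by an unoriented edge. Let $H$ be the graph on $U$ formed by its unoriented edges.

Call $u\in U\cap X_1$ *pendant* if it has exactly one neighbour in $H$. For such a vertex write $m_u=d_H(u)$, and call $u$ *good* if $h_u+m_u<z_u$.

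**Claim A.** Let $u$ be pendant, with neighbour $v$ in $H$.

1. If $m_u\ge2$, then every arc leaving $u$ ends at $v$.
2. If $v$ is not pendant, then $u$ is good.

*Proof.* For statement 1, suppose there is an arc $u\to w$ with $w\ne v$. Make it unoriented, and orient one of the $m_u$ edges of $H$ from $u$ to $v$. The two properties are preserved. The pair $uv$ is still joined by an unoriented edge, and now so is $uw$. This contradicts the choice of $H$.

For statement 2, keep all arcs, orient the edges of $H$ at $u$ away from $u$, and share every other edge of $H$ equally between its ends. Every $w\in(U\cap X_1)\setminus\{u\}$ meets an equally shared edge. So every $w\in U\setminus\{u\}$ has load at least $a_w$, while $u$ has load $h_u+m_u$. By (7) and Lemma 6(2), $h_u+m_u<z_u$. ∎

Two pendant vertices that are adjacent in $H$ form a component of $H$. From each such pair, declare exactly one vertex a *leaf*, choosing a good one if possible. Declare all pendant vertices outside such pairs to be leaves as well. Then no two leaves are adjacent in $H$, and Claim A gives:

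> $(\dagger)$ If a leaf is not good, then its neighbour in $H$ is pendant and not good.

Let $H'$ be obtained from $H$ by deleting the leaves.

### Step 3. New lists on $H'$

Fix $v\in V(H')$. Let $L_v$ be the set of leaves $u$ that are adjacent to $v$ in $H$ and have $m_u\ge2$. Put $M_v=\sum_{u\in L_v}m_u$. If $G$ is simple, then $L_v$ is empty.

For $u\in L_v$, let $E_u$ consist of the $m_u$ edges of $H$ at $u$ and the $h_u$ arcs leaving $u$. By Claim A, all these edges join $u$ to $v$. We allow them to be reoriented.

A *choice* at $v$ is a vector $\mathbf j=(j_u)_{u\in L_v}$ with $j_u\in A_u\cap[0,h_u+m_u]$. If $L_v$ is empty, there is one choice, the empty vector. A choice tells us to orient $j_u$ edges of $E_u$ away from $u$ and the rest away from $v$. If in addition $y$ edges of $H'$ leave $v$, then $v$ has out-degree
$$p(y,\mathbf j)=h_v+y+\sum_{u\in L_v}(h_u+m_u-j_u).$$
For $y\in[0,d_{H'}(v)]$ this expression counts distinct edges at $v$, so it lies in $[0,d_v]$. Define
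$$F'_v=\{\,y\in[0,d_{H'}(v)]:\ p(y,\mathbf j)\in F_v\text{ for every choice }\mathbf j\,\}.$$

The next two claims show that these lists satisfy the hypothesis of Lemma 3. In both, $y\in[0,d_{H'}(v)]$.

**Claim B.** If $h_v+y+M_v<z_v$, then $|F'_v\cap[0,y]|\le y/2$.

*Proof.* Every $u\in L_v$ is good. Otherwise, by $(\dagger)$, the vertex $v$ would be pendant and not good, with $m_v=M_v$. That would give $h_v+M_v\ge z_v$.

By Lemma 6(4), for each $u\in L_v$ the set
$$B_u=\{h_u+m_u-j:\ j\in A_u\cap[h_u,h_u+m_u]\}\subseteq[0,m_u]$$
has at least $m_u/2+1$ elements. Let $B$ be the sumset of the sets $B_u$, with $B=\{0\}$ if $L_v$ is empty. Then $B\subseteq[0,M_v]$, and $|B|\ge M_v/2+1$ by (2).

We may assume that $Q=F'_v\cap[0,y]$ is nonempty. By the definition of $F'_v$,
$$h_v+Q+B\subseteq F_v\cap[h_v,\,h_v+y+M_v].$$
Now (2) and Lemma 6(4) give $|Q|+M_v/2\le(y+M_v)/2$. ∎

**Claim C.** If $h_v+y+M_v\ge z_v$, then $y\notin F'_v$.

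*Proof.* We first show that every choice $\mathbf j$ satisfies
$$
R(\mathbf j):=\varepsilon_v\big(p(y,\mathbf j)\big)+\sum_{u\in L_v}\varepsilon_u(j_u)\ \ge\ 0. \tag{8}
$$
Build a half-orientation of $G[U]$ as follows.

- Orient the sets $E_u$, for $u\in L_v$, according to $\mathbf j$, and keep all other arcs.
- Orient $y$ edges of $H'$ at $v$ away from $v$, and the remaining edges of $H$ at $v$ towards $v$.
- Share every edge of $H$ not incident with $v$ equally between its ends.

Then $v$ has load $p(y,\mathbf j)$, and each $u\in L_v$ has load $j_u$.

Let $w$ be any other vertex of $U$. It keeps its $h_w$ outgoing arcs. If $w\in X_1$ and $w$ meets no equally shared edge, then $w$ is pendant with neighbour $v$. Since $v$ is not a leaf, $w$ is a leaf. Since $w\notin L_v$, we have $m_w=1$, and this one edge has been oriented away from $w$. So in every case $w$ has load at least $a_w$. Thus (8) follows from (7) and Lemma 6(2).

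Now suppose that $y\in F'_v$. We construct a choice that violates (8).

For $I\subseteq L_v$, let $\mathbf j^I$ have coordinates $h_u$ for $u\in I$ and $h_u+1$ for $u\in L_v\setminus I$. By (5), this is a choice. By hypothesis, $p(y,\mathbf j^{L_v})\ge z_v$. Take an inclusion-minimal $I$ with $p(y,\mathbf j^I)\ge z_v$. Parts 2 and 3 of Lemma 6 give
$$
R(\mathbf j^I)\le |I|-1. \tag{9}
$$
If $I$ is empty, this contradicts (8). So $I$ is nonempty, and its minimality gives $p(y,\mathbf j^I)=z_v$. Moreover $G$ has parallel edges, so we are in case (b). In particular, $0\in A_u$ and $1\le h_u\le d_u-2$ for each $u\in I$.

Starting from $\mathbf j^I$, we change the coordinates $u\in I$ from $h_u$ to $0$, one at a time. Each resulting vector is a choice. We show that each change lowers $R$ by at least $1$ and preserves the inequality $T_v(p(y,\mathbf j))<0$. This inequality holds initially, because $T_v(z_v)<0$.

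Let $\mathbf j$ be the current choice, and let $u$ be the next coordinate. For $i\in[0,h_u]$ put
$$p_i=p(y,\mathbf j)+i,\qquad q_i=h_u-i.$$
If $q_i\in A_u$, then replacing $j_u$ by $q_i$ gives a choice, and so $p_i\in F_v$ because $y\in F'_v$. Hence
$$s_v(p_i)+s_u(q_i)\le0\qquad\text{for all }i.$$
By (3), passing from $i$ to $i+1$ changes $T_v(p_i)-T_u(q_i)$ by
$$\tfrac12\big(s_v(p_i)+s_u(q_i)+s_v(p_{i+1})+s_u(q_{i+1})\big)\le0 .$$
Initially $T_v(p_0)\le-\frac12=T_u(q_0)$. Therefore $T_v(p_i)\le T_u(q_i)$ for all $i$. In particular $T_v(p_{h_u})\le T_u(0)<0$, which is the inequality to be preserved.

It also follows that $\chi_v(p_i)\le\chi_u(q_i)$ for all $i$. By (4), passing from $i$ to $i+1$ changes $\psi_v(p_i)+\psi_u(q_i)$ by
$$\tfrac12\big(\chi_v(p_i)-\chi_u(q_i)+\chi_v(p_{i+1})-\chi_u(q_{i+1})\big)\le0 .$$

We have $0<z_v\le p_0<p_{h_u}\le d_v$ and $0<q_0<d_u$. So $\varphi_v(p_0)=\psi_v(p_0)$ and $\varphi_u(q_0)=\psi_u(q_0)$. On the other hand, $\varphi_v\le\psi_v$ and $\varphi_u(0)=\psi_u(0)-1$. Consequently
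$$\varphi_v(p_{h_u})+\varphi_u(0)\le\varphi_v(p_0)+\varphi_u(q_0)-1 .$$
Since $p_i+q_i$ is constant, $R$ decreases by at least $1$.

After all $|I|$ changes, (9) gives a choice with $R\le-1$. This contradicts (8). ∎

### Step 4. Completing the orientation

Claims B and C give, by induction on $y$,
$$|F'_v\cap[0,y]|\le y/2\qquad\text{for all } v\in V(H')\text{ and } y\in[0,d_{H'}(v)].$$
By Lemma 3, $H'$ has an orientation with out-degrees $y_v\notin F'_v$.

For each $v\in V(H')$, take a choice $\mathbf j$ with $p(y_v,\mathbf j)\in A_v$, and orient the sets $E_u$, for $u\in L_v$, accordingly. All the sets $E_u$ are pairwise disjoint, so these instructions do not conflict. For each leaf $u$ with $m_u=1$, orient its edge of $H$ away from $u$. Keep all other arcs.

Every edge of $G[U]$ is now oriented, and the out-degrees are as follows:

- each $v\in V(H')$ has out-degree $p(y_v,\mathbf j)\in A_v$;
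- each leaf with $m_u\ge2$ has out-degree $j_u\in A_u$;
- each leaf with $m_u=1$ has out-degree $h_u+1\in A_u$.

This proves $(*)$. Proposition 4 follows, and with it Theorems 1 and 2. ∎

## 5. The algorithm

**Corollary 7.** Under the hypotheses of Theorem 1 or Theorem 2, an $F$-avoiding orientation can be found deterministically in time polynomial in $|V(G)|+|E(G)|$.

*Proof.* The two inductions in Section 2 are polynomial-time procedures, so it suffices to treat Proposition 4. Start with any half-orientation $x$, and run the construction of Sections 3 and 4 on both sides of the cut.

The cut is found by a reachability search, and Step 1 uses bipartite matching and augmenting paths. In Step 2 it suffices to repeat the exchange in Claim A(1) until none applies, which takes at most $|E(G)|$ exchanges. The lists $F'_v$ and the required choices are computed from iterated sumsets inside $[0,d_v]$.

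The minimality of $x$ is needed only in Lemma 5 and, through (7), in Claims A(2) and C. The conclusions of these statements can be checked in polynomial time. If one fails, its proof explicitly constructs a half-orientation with smaller $\Phi$, and we restart from that half-orientation.

Each restart lowers $\Phi$ by at least $\frac12$. Any two values of $\Phi$ differ by at most $\sum_vd_v=2|E(G)|$. So there are at most $4|E(G)|$ restarts. ∎
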